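# Secrecy From Sparse Binary Digits: A Short Proof for Two-User Gaussian Channels

Claude

*Autonomous unpublished manuscript*

### Abstract

He and Yener proved that the Gaussian wiretap channel with a cooperative jammer has a positive secure degree of freedom whenever it is fully connected and not degraded. Their proof combines layered nested lattice codes with three further constructions for exceptional channel gains. In this work, we prove the full theorem with one scalar scheme and no case distinction. The source and the jammer each send a number written in a large base, whose digits are bits equal to 1 with probability 1/4. The eavesdropper's equivocation is at least 3/8 bit per digit, and that of the intended receiver is strictly smaller at high power. Besides elementary entropy inequalities, the proof needs only the wiretap coding theorem for finite alphabets.

## I. INTRODUCTION

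Information theoretic secrecy began with Shannon [1]. Wyner [2] showed that channel noise can replace a shared key, and Csiszár and Körner [3] found the secrecy capacity of every discrete memoryless wiretap channel. For the Gaussian wiretap channel, this capacity stays bounded as the power grows [4]. A second transmitter can help by jamming the eavesdropper [5]. However, it also disturbs the intended receiver, and the rate obtained with Gaussian signaling still saturates [6].

He and Yener [7, Theorem 3] showed that saturation can be avoided for *all* real channel gains, provided the channel is fully connected and not degraded. Their main scheme uses high-dimensional nested lattices that are good for both covering and channel coding. Its analysis requires a representation theorem for sums of lattice codewords, a successive decoder with several steps per layer, and a matching power allocation. The gains it misses are covered by three integer lattice constructions [7, Theorems 6–8].

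Later work obtained sharper rates for generic gains. Reference [8] treats the multiple access wiretap channel for almost all gains, with a separate multi-layer constellation for rationally dependent gains. Reference [9] shows that the secure degree of freedom with one jammer is 1/2 for almost all gains. Both almost-everywhere results rely on the Khintchine–Groshev theorem, which leaves an exceptional set of gains.

*The contribution of this work is a proof of the theorem of He and Yener that handles all channel gains at once, without lattice coding theorems or Diophantine approximation.*

The idea is as follows. After normalization, bits $U$ and $V$ sent by the two transmitters reach the eavesdropper as $U+V$ and the intended receiver as $U+hV$. The hypotheses of the theorem say that $0$, $1$ and $h$ are distinct. Hence the receiver can tell the pairs $(0,0)$, $(1,0)$ and $(0,1)$ apart, while the eavesdropper confuses the last two. If ones are sparse, the remaining pair $(1,1)$ is too rare to cancel this advantage. At power $P$, the advantage can be repeated on a number of digits proportional to $\log P$.

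Several ingredients come from earlier work. Digit expansions were used for interference alignment in [10], and hard decisions followed by Fano's inequality in [11]. Our choice of base is the separation condition of Wu, Shamai and Verdú [12]. Bounds on degrees of freedom in terms of digit entropies appear, without secrecy, in [12], [13]. The closest argument is [7, Appendix F], which uses biased binary digits and a numerical evaluation for the single gain $h=-1$. What we add is Lemma 2, which shows that one digit distribution works for every gain. With the base from [12], it makes the other constructions unnecessary.

Section II gives two elementary lemmas. Section III states the model and the theorem, and Section IV derives the theorem from a rate bound proved in Appendix A. Section V and Appendix B, which the proof does not need, compare numerical values with those in [7]. Section VI concludes the paper. Logarithms are to base 2.

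## II. RESULTS ON DIGIT EXPANSIONS

Let $\mathcal A\subset\mathbf R$ be a finite set with at least two points. Let $\delta$ and $L$ be the smallest and largest distances between distinct points of $\mathcal A$. For $\mathbf a=(a_0,\dots,a_{M-1})\in\mathbf R^M$, define

$$Q=1+\frac{L}{\delta}\ge 2,\qquad \langle\mathbf a\rangle=\sum_{i=0}^{M-1}a_iQ^i. \tag{1}$$

The base $Q$ need not be an integer.

*Lemma 1:* If $\mathbf a,\mathbf a'\in\mathcal A^M$ are distinct, then $|\langle\mathbf a\rangle-\langle\mathbf a'\rangle|\ge\delta$.

*Proof:* Let $j$ be the largest index with $a_j\ne a'_j$. Then

$$|\langle\mathbf a\rangle-\langle\mathbf a'\rangle|\ \ge\ \delta Q^j-L\,\frac{Q^j-1}{Q-1}=\delta. \qquad ∎$$

*Lemma 2:* Let $U,V\in\{0,1\}$ be independent, each equal to 1 with probability $1/4$. For every real $h\notin\{0,1\}$,

$$H(U\mid U+V)-H(U\mid U+hV)>\frac1{32}. \tag{2}$$

*Proof:* The sum $U+V$ determines $U$ unless it equals 1. That event has probability $3/8$ and leaves $U$ uniform. Hence $H(U\mid U+V)=3/8=12/32$.

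On the other hand, $U+hV$ and the product $UV$ together determine $U$. Indeed, if $UV=1$, then $U=1$. If $UV=0$, the three possible pairs $(U,V)$ give the distinct values $0$, $1$, $h$. Since $\Pr(UV=1)=1/16$,

$$H(U\mid U+hV)\le H(UV)=\frac{4+15\log(1+\frac1{15})}{16}\le\frac{4+\log e}{16}<\frac{11}{32}. \qquad ∎$$

## III. THE GAUSSIAN WIRETAP CHANNEL WITH A COOPERATIVE JAMMER

### A. System Model and Metric

A source $S_1$ sends a message $W$ to a receiver $D_1$ in the presence of an eavesdropper $D_2$. A jammer $S_2$ assists, but it does not know $W$ and shares no randomness with $S_1$. Node $D_j$ observes

$$g_{j1}\tilde X_1+g_{j2}\tilde X_2+Z_j,$$

where $\tilde X_k$ is the input of $S_k$ and the gains $g_{jk}$ are known real constants. The noises $Z_j$ are standard Gaussian, independent over time and independent of the message and the inputs.

Suppose all four gains are nonzero. Put $X_k=g_{2k}\tilde X_k$ and multiply the observation of $D_1$ by $\sigma=g_{21}/g_{11}$. The channel becomes

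$$Y_1=X_1+hX_2+\sigma Z_1,\qquad Y_2=X_1+X_2+Z_2,\qquad h=\frac{g_{12}g_{21}}{g_{11}g_{22}}. \tag{3}$$

This is [7, (16)] with the sign absorbed into $X_2$, so that $h=\pm\sqrt{ab}$ in the notation used there. The average power of $X_k$ is at most $\bar P_k$. The rescaling changes the powers only by constant factors.

A secrecy rate $R$ is achievable if there are codes of length $n\to\infty$ that meet the power constraints and satisfy

$$\frac1nH(W)\to R,\qquad \Pr(\hat W\ne W)\to0,\qquad \frac1nI(W;Y_2^n)\to0, \tag{4}$$

where $\hat W$ is computed from $Y_1^n$. Let $C_s$ be the supremum of the achievable rates.

*Definition 1:* The secure degree of freedom is

$$\text{s.d.o.f.}=\limsup_{\bar P_1,\bar P_2\to\infty}\frac{C_s}{\frac12\log(\bar P_1+\bar P_2)}. \tag{5}$$

Like [7], we use the classical wiretap coding theorem. Its finite alphabet form is enough here.

*Theorem 1 (Csiszár and Körner [3]):* Consider a memoryless channel with finite alphabets, with input $X$, receiver output $Y$ and eavesdropper output $Z$. For any distribution of $X$, every rate

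$$0\le R<I(X;Y)-I(X;Z)=H(X\mid Z)-H(X\mid Y) \tag{6}$$

is achievable with a randomized encoder, in the sense of (4) with $Y,Z$ in place of $Y_1,Y_2$.

### B. Relationship with Other Wiretap Channels

As observed in [7, Section III-B], this model arises from three two-user models when the second user gives up its message and jams. They are the multiple access wiretap channel, the interference channel with confidential messages, and the interference channel with an external eavesdropper. The rates below are therefore achievable individual rates in each of them.

### C. Main Result

*Theorem 2 (He and Yener [7, Theorem 3]):* The secure degree of freedom is positive if

1) the channel is fully connected, that is, all four gains are nonzero, and
2) neither received signal is a degraded version of the other.

The first condition gives $h\ne0$. If $h=1$, the noisier output in (3) can be simulated by adding independent Gaussian noise to the other, which the second condition excludes. It thus suffices to treat $h\notin\{0,1\}$, which is done in Corollary 1.

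## IV. ACHIEVABLE SECURE DEGREE OF FREEDOM WITH DIGIT EXPANSIONS

Any advantage on one noiseless digit yields a positive secure degree of freedom.

*Theorem 3:* Let $U,V$ be independent real random variables, each taking finitely many values, such that

$$\Delta=H(U\mid U+V)-H(U\mid U+hV)>0.$$

Let $\mathcal A$ be the set of values of $U+hV$, and let $Q$ be given by (1). Then, as $P=\min\{\bar P_1,\bar P_2\}\to\infty$,

$$C_s\ge\left(\frac{\Delta}{\log Q}-o(1)\right)\frac12\log P. \tag{7}$$

In particular, $\text{s.d.o.f.}\ge\Delta/\log Q$.

*Proof:* See Appendix A. ∎

*Corollary 1:* Let $h\notin\{0,1\}$, and let $Q$ be given by (1) for $\mathcal A=\{0,1,h,1+h\}$. Then

$$\text{s.d.o.f.}\ge\frac{1}{32\log Q}>0.$$

*Proof:* Apply Theorem 3 to the bits of Lemma 2. ∎

This proves Theorem 2.

*Remark 1:* The gain $h=-1$ needs no separate treatment. The set $\mathcal A$ then has three points, and both lemmas apply as stated. □

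## V. COMPARISON WITH LATTICE CODES

Besides Theorem 2, reference [7] obtains the values $1/2$ for algebraic irrational $h$, $1/4$ for $|h|=2$, $1/6$ for $|h|=3/2$, and $0.0548$ for $h=-1$. Theorem 3 matches or improves each of these when the digits are adapted to the gain. Let $g(N)=H(U\mid U+V)$ for $U,V$ independent and uniform on $\{0,\dots,N-1\}$.

*Theorem 4:* For the channel (3):

1) If $h$ is irrational, then $\text{s.d.o.f.}\ge1/2$.
2) If $h=p/q$ in lowest terms, with $q\ge1$ and $N=\max\{|p|,q\}\ge2$, then
$$\text{s.d.o.f.}\ge\frac{g(N)}{\log\big(1+(|p|+q)(N-1)\big)}. \tag{8}$$
3) If $h=-1$, then $\text{s.d.o.f.}>0.069$.

*Proof:* See Appendix B. ∎

Since $g(2)=1/2$ and $g(3)=(4+3\log3)/9$, the bound (8) equals $1/4$ at $|h|=2$ and exceeds $0.28$ at $|h|=3/2$.

*Remark 2:* Part 1 shows that the value $1/2$, established in [9] for almost all gains, is achievable at every irrational $h$. For interference channels without secrecy, the corresponding step from algebraic to arbitrary irrational gains was taken in [12]. □

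## VI. CONCLUSION

We have shown that the theorem of He and Yener follows from an entropy inequality for two sparse bits, repeated across the digits of a scalar input. The same digit distribution serves every fully connected, non-degraded channel. Only the base of the expansion has to be adapted to the gains.

## APPENDIX A
## PROOF OF THEOREM 3

Since $\Delta>0$, the variable $U$ is not constant, so $\mathcal A$ has at least two points and $Q$ is defined.

*Signaling.* Fix $M\ge1$. Let $\mathbf U$ and $\mathbf V$ be independent vectors of $M$ i.i.d. copies of $U$ and $V$, respectively. The inputs are

$$X_1=M\langle\mathbf U\rangle,\qquad X_2=M\langle\mathbf V\rangle.$$

With $\mathbf A=\mathbf U+h\mathbf V\in\mathcal A^M$ and $\mathbf B=\mathbf U+\mathbf V$, linearity gives

$$Y_1=M\langle\mathbf A\rangle+\sigma Z_1,\qquad Y_2=M\langle\mathbf B\rangle+Z_2. \tag{9}$$

Node $D_1$ chooses $\hat{\mathbf A}\in\mathcal A^M$ so that $M\langle\hat{\mathbf A}\rangle$ is nearest to $Y_1$. By Lemma 1,

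$$\varepsilon_M:=\Pr(\hat{\mathbf A}\ne\mathbf A)\le\Pr\big(|\sigma Z_1|\ge M\delta/2\big)\to0\quad\text{as }M\to\infty.$$

*Rate.* The jammer draws a fresh $\mathbf V$ in each channel use. Then $\mathbf U\mapsto(\hat{\mathbf A},\mathbf B)$ is a memoryless wiretap channel with finite alphabets. Any code that is reliable and secret for it is also reliable and secret for (3), because $D_1$ can compute $\hat{\mathbf A}$, and $I(W;Y_2^n)\le I(W;\mathbf B^n)$ by (9) and data processing.

Independence of the digits and Fano's inequality give

$$H(\mathbf U\mid\mathbf B)=M\,H(U\mid U+V),$$

$$H(\mathbf U\mid\hat{\mathbf A})\le H(\mathbf U\mid\mathbf A)+H(\mathbf A\mid\hat{\mathbf A})\le M\,H(U\mid U+hV)+1+\varepsilon_MM\log|\mathcal A|.$$

Hence, if the inputs meet the power constraints, Theorem 1 yields

$$C_s\ge M\Delta-1-\varepsilon_MM\log|\mathcal A|=M(\Delta-o(1)). \tag{10}$$

*Power.* Let $K$ bound $|U|$ and $|V|$. Since $Q\ge2$, every transmitted symbol has magnitude at most $KMQ^M$. For large $P$, take the largest $M$ with $KMQ^M\le\sqrt P$. Both power constraints then hold, and $M\log Q=(1-o(1))\frac12\log P$. Substituting in (10) gives (7). Taking $\bar P_1=\bar P_2$ in (5) gives the last claim. ∎

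## APPENDIX B
## PROOF OF THEOREM 4

We apply Theorem 3. In parts 1 and 2, $U$ and $V$ are uniform on $\{0,\dots,N-1\}$, so $L=(1+|h|)(N-1)$. Suppose that $|u+hv|\ge d>0$ for all integer pairs $(u,v)\ne(0,0)$ with $|u|,|v|<N$. Then $\delta\ge d$. Moreover, $U+hV$ determines $U$, so

$$\Delta=g(N)=2\log N-H(U+V)\ge\log N-1,$$

because $U+V$ takes fewer than $2N$ values.

*1)* By Dirichlet's approximation theorem, there are fractions $p/q$ in lowest terms, with $q$ arbitrarily large, such that $|h-p/q|<1/q^2$. Take $N=\lceil q/2\rceil$. If $v=0$, then $|u+hv|\ge1$. Otherwise $0<|v|<q/2$, so $q$ does not divide $pv$, and

$$|u+hv|\ge\frac1q-\frac{|v|}{q^2}>\frac1{2q}.$$

Thus $Q\le1+(1+|h|)q^2$ and $\Delta\ge\log q-2$. Letting $q\to\infty$ gives $\text{s.d.o.f.}\ge1/2$.

*2)* If $qu+pv=0$, then $p$ divides $u$ and $q$ divides $v$. Since $|u|,|v|<\max\{|p|,q\}$, one of $u,v$ is zero, and hence both are. We may therefore take $d=1/q$. This gives $Q\le1+(|p|+q)(N-1)$, and (8) follows.

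*3)* Let $U,V$ be bits equal to 1 with probability $1/7$, which is essentially the choice in [7, Appendix F]. Then $\mathcal A=\{-1,0,1\}$, $Q=3$, and

$$\Delta=\frac{12-37\log37+36\log36}{49}>0.1095.$$

Hence $\Delta/\log3>0.069$. ∎
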